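\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\bb}{\beta}
\newcommand{\e}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\bf Least Energy Solutions for Coupled Schr\"odinger Equations with
Critical Exponent: the Indefinite Case in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\om\subset\R^N$, $N\ge5$, be a smooth bounded domain, $p=\frac N{N-2}$ and
$\mu_1,\mu_2>0$. Chen and Zou proved that the Dirichlet problem for
\[
\begin{cases}
-\Delta u+\la_1u=\mu_1|u|^{2p-2}u+\bb|v|^p|u|^{p-2}u,\\
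-\Delta v+\la_2v=\mu_2|v|^{2p-2}v+\bb|u|^p|v|^{p-2}v
\end{cases}
\]
has a least energy solution with two nonzero components for every $\bb\ne0$, if
$-\la_1(\om)<\la_1,\la_2<0$. Clapp and Szulkin removed the lower bound on
$\la_1,\la_2$ for large positive $\bb$. We show that a solution with two nonzero
components exists {\it for all $\la_1,\la_2<0$ and all $\bb\ne0$}. The least energy is
attained, except possibly for certain values $\bb<-\sqrt{\mu_1\mu_2}$ which occur only
when $-\la_1$ and $-\la_2$ are both Dirichlet eigenvalues. For $\bb<0$ there is a
nonnegative such solution as soon as {\it one} of $\la_1,\la_2$ exceeds $-\la_1(\om)$,
and this condition is also necessary if $-\sqrt{\mu_1\mu_2}<\bb<0$. We also give
extensions to any number of equations.
\end{abstract}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u+\la_1u=\mu_1|u|^{2p-2}u+\bb|v|^p|u|^{p-2}u,& x\in\om,\\
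-\Delta v+\la_2v=\mu_2|v|^{2p-2}v+\bb|u|^p|v|^{p-2}v,& x\in\om,\\
u=v=0\quad\text{on }\partial\om,
\end{cases}
\end{equation}
in a smooth bounded domain $\om\subset\R^N$. Systems of this form describe standing waves
in nonlinear optics and in mixtures of Bose--Einstein condensates. Our standing
assumptions are
\[
N\ge5,\qquad 2p=2^*=\frac{2N}{N-2},\qquad \mu_i>0,\qquad \la_i<0 .
\]
In particular $1<p<2$. We write $\la_1(\om)$ for the first Dirichlet eigenvalue of
$-\Delta$ and $\varphi_1>0$ for a corresponding eigenfunction.

For $\bb=0$ the system splits into two Brezis--Nirenberg problems
\begin{equation}\label{BN}
-\Delta u+\la_iu=\mu_i|u|^{2^*-2}u,\qquad u\in H^1_0(\om).
\end{equation}
By \cite{BN}, (\ref{BN}) has a positive least energy solution if
$-\la_1(\om)<\la_i<0$. The lower bound is needed only for positivity: for every $\la_i<0$
there is a nonzero solution, and the least energy of nonzero solutions is attained; see
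\cite{CFP} and \cite[Theorem 3.6]{SWW}. Our aim is to prove the same for (\ref{sys}),
whose energy is
\begin{align*}
E(u,v)={}&\frac12\int_\om(|\nabla u|^2+\la_1u^2+|\nabla v|^2+\la_2v^2)\\
&-\frac1{2p}\int_\om(\mu_1|u|^{2p}+2\bb|u|^p|v|^p+\mu_2|v|^{2p}).
\end{align*}
Following \cite{CZ}, a solution is {\it nontrivial} if none of its components vanishes
identically. A nonzero solution with a zero component is {\it semi-trivial}. A {\it least
energy solution} is a minimizer of $E$ on the set of all nontrivial solutions.

Chen and Zou \cite[Theorem 1.3]{CZ} obtained a nonnegative least energy solution of
(\ref{sys}) for every $\bb\neq0$ in the definite case
\begin{equation}\label{def}
-\la_1(\om)<\la_1,\la_2<0 .
\end{equation}
Their theorem was extended to more equations by Clapp and Szulkin \cite{CS1} (negative
couplings), Yin and Zou \cite{YZ} (positive couplings), and Tavares, You and Zou
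\cite{TYZ} (certain mixed couplings), always in the definite case. Without (\ref{def}),
the closest result is due to Clapp and Szulkin \cite[Theorem 1.2]{CS2}: for all
$\la_1,\la_2<0$ a least energy solution exists {\it if $\bb>0$ is sufficiently large}.
They allow more general coupling exponents, and they also treat solutions with
proportional components when $\la_1=\la_2$. For other indefinite systems see
\cite{NR,XST}. When (\ref{def}) fails and $\la_1\ne\la_2$, we know of no general existence
result for (\ref{sys}) with $\bb$ negative, or positive but not large.

To state our result, let $K_i\subset H^1_0(\om)$ be the kernel of $-\Delta+\la_i$, and put
\[
\mathcal R:=\big\{\bb<-\sqrt{\mu_1\mu_2}\ :\ E|_{K_1\times K_2}\text{ has a nonzero
critical point}\big\}.
\]
This set is empty unless both $-\la_1$ and $-\la_2$ are Dirichlet eigenvalues. If both are
simple eigenvalues, it contains at most one point (Lemma \ref{lemD}).

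\begin{theorem}\label{th1}
For all $\la_1,\la_2<0$ and all $\bb\ne0$, system (\ref{sys}) has a nontrivial solution.
If $\bb\notin\mathcal R$, it has a least energy solution. In particular, a least energy
solution exists whenever $\bb\ge-\sqrt{\mu_1\mu_2}$, and for every $\bb\neq0$ if at least
one of $-\la_1,-\la_2$ is not an eigenvalue.
\end{theorem}

\begin{remark}
Sign changes must be allowed here. If $\bb>0$ and $\la_i\le-\la_1(\om)$, testing with
$\varphi_1$ shows that the $i$th component of any nontrivial solution changes sign. For
$\bb\in\mathcal R$ we do not know whether the least energy is attained.
\end{remark}

For $\bb<0$, condition (\ref{def}) can be weakened even within the class of nonnegative
solutions. One of the two coefficients may be arbitrarily negative.

\begin{theorem}\label{th2}
Let $\la_1,\la_2<0$ and $\bb<0$.
\begin{itemize}
\item[(1)] If $\max\{\la_1,\la_2\}>-\la_1(\om)$, then (\ref{sys}) has nontrivial
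nonnegative solutions, and $E$ attains its infimum over them.
\item[(2)] If $\max\{\la_1,\la_2\}\le-\la_1(\om)$ and $\bb>-\sqrt{\mu_1\mu_2}$, then
(\ref{sys}) has no nontrivial nonnegative solution.
\end{itemize}
\end{theorem}

\begin{remark}
We do not claim strict positivity. Since $p<2$, the strong maximum principle does not
apply when $\bb<0$. Tavares, Verzini and Yu \cite{TVY} have shown that the components of
the solutions in \cite{CZ} vanish on open sets when $-\bb$ is large.
\end{remark}

Next we consider $d\ge2$ equations,
\begin{equation}\label{sysd}
-\Delta u_i+\la_iu_i=\sum_{j=1}^d\bb_{ij}|u_j|^p|u_i|^{p-2}u_i,\qquad
u_i\in H^1_0(\om),\quad 1\le i\le d,
\end{equation}
where $\bb_{ij}=\bb_{ji}$, $\bb_{ii}=\mu_i>0$ and $\la_i<0$.

\begin{theorem}\label{th3}
Let $\la_1,\dots,\la_d<0$ be arbitrary.
\begin{itemize}
\item[(1)] If all $\bb_{ij}>0$, then (\ref{sysd}) has a nontrivial solution.
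\item[(2)] Let $N\ge7$ and $\bb_{ij}<0$ for $i\ne j$. Suppose that no principal submatrix
of $(\bb_{ij})$ has a null vector with positive entries. Then (\ref{sysd}) has a
nontrivial solution, which can be taken nonnegative if $\max_i\la_i>-\la_1(\om)$. If at
most one $-\la_i$ is an eigenvalue, there is a least energy solution.
\end{itemize}
\end{theorem}

We shall obtain our solutions as limits of solutions of subcritical problems. When
(\ref{def}) fails, the components are no longer bounded away from zero a priori. So for
$\bb<0$ the energy thresholds of \cite{CZ} do not prevent one component from
concentrating while the other tends to zero. The next theorem deals with this at every
energy level.

Let $H:=H^1_0(\om)^d$. For $z=(u_1,\dots,u_d)\in H$, $\xi\in\R^d$ and $1<q\le p$ put
\begin{gather*}
Lz:=(-\Delta u_i+\la_iu_i)_{i},\qquad Q_i(u):=\int_\om(|\nabla u|^2+\la_iu^2),\qquad
Q(z):=\sum_iQ_i(u_i),\\
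F_q(\xi):=\frac1{2q}\sum_{i,j}\bb_{ij}|\xi_i|^q|\xi_j|^q,\qquad
E_q(z):=\frac12Q(z)-\int_\om F_q(z).
\end{gather*}
With $F:=F_p$ and $E:=E_p$, system (\ref{sysd}) reads $Lz=\nabla F(z)$. Let $K:=\ker L$,
and let
\[
\mathcal D:=\Big\{e\in K\setminus\{0\}:\ \int_\om\nabla F(e)\cdot e'=0\ \text{ for all }
e'\in K\Big\}
\]
be the set of nonzero critical points of $E|_K$. We say that $G_n\in C^1(\R^d)$ {\it
approximate $F$} if $G_n$ is positively homogeneous of degree $2q_n$, where $1<q_n\le p$
and $q_n\to p$, and $\nabla G_n\to\nabla F$ locally uniformly. Examples are $G_n=F$ and
$G_n=F_{q_n}$.

\begin{theorem}\label{th4}
Let $G_n$ approximate $F$, let $z_n\in H\setminus\{0\}$ solve $Lz_n=\nabla G_n(z_n)$, and
let $z_n\wto z$ weakly in $H$. Then $Lz=\nabla F(z)$, and the following hold.
\begin{itemize}
\item[(1)] If $z=0$, then a subsequence of $z_n/\|z_n\|_{L^{2^*-1}}$ converges in
$L^{2^*-1}$ to an element of $\mathcal D$. In particular, $z\neq0$ if
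$\mathcal D=\emptyset$.
\item[(2)] If $N\ge7$, then $z_n\to z$ strongly in $H$.
\end{itemize}
\end{theorem}

\begin{remark}
For one equation, part (2) is the compactness theorem of Devillanova and Solimini
\cite{DS}. We include a short proof which covers systems. From \cite{DS} we also take the
subcritical approximation and the local Pohozaev identity centered outside $\om$.
Comparing the $L^2$ mass near and away from the concentration points, as we do in (1), is
a classical device of blow-up analysis; see \cite{DHR}. For scalar compactness results in
low dimensions at low energy, see \cite{CP}.
\end{remark}

Section 2 contains the proof of Theorem \ref{th4}. Theorems \ref{th1} and \ref{th2} are
proved in Section 3. For $\bb<0$ we replace the Nehari manifold of \cite{CZ} by a minimax
argument for $e^{nE_q}\prod_i\|u_i\|^2$, and for $\bb>0$ we use linking. In both cases the
upper energy estimates adapt those of \cite[Section 3]{CZ}. Theorem \ref{th3} is proved in
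Section 4.

We write $|\cdot|_t$ for the norm of $L^t(\om)$, and $\|u\|=|\nabla u|_2$, with inner
product $\langle\cdot,\cdot\rangle$. The best Sobolev constant is $S$, the outer unit
normal is $\nu$, and $c,C$ are positive constants which may change from line to line. The
components of $z_n$ are $u_{i,n}$. We pass to subsequences without relabeling.

\section{Proof of Theorem \ref{th4}}

Let $G_n,z_n,z$ be as in Theorem \ref{th4}. Put $s:=2^*-1$ and
$\kappa_n:=\frac12-\frac1{2q_n}$, so that $c\le\kappa_n\le1/N$. By homogeneity,
\[
|\nabla G_n(\xi)|\le C|\xi|^{2q_n-1}\le C(|\xi|+|\xi|^s).
\]
Dominated convergence gives
\begin{equation}\label{conv}
y_n\to y\text{ in }L^s\quad\Longrightarrow\quad\nabla G_n(y_n)\to\nabla F(y)\text{ in }L^1 .
\end{equation}
Hence $Lz=\nabla F(z)$. By the Brezis--Kato argument \cite{BK} and elliptic regularity,
$z$ and each $z_n$ belong to $W^{2,t}(\om)$ for all $t<\infty$, and so to
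$C^1(\overline\om)$. Let $\zeta_n:=\sum_i|u_{i,n}|$, extended by zero outside $\om$. By
Kato's inequality,
\begin{equation}\label{kato}
-\Delta\zeta_n\le C(\zeta_n+\zeta_n^s)\quad\text{weakly in }\R^N .
\end{equation}
We need two standard facts.

\begin{lemma}\label{lemreg}
There is $\e_0>0$ such that, if $0<r\le1$ and $\int_{B(x,2r)}\zeta_n^{2^*}\le\e_0$, then
\[
\sup_{B(x,r)}\zeta_n\le Cr^{-N}\int_{B(x,2r)}\zeta_n\le Cr^{-\frac{N-2}2}.
\]
\end{lemma}

\begin{proof}
The function $r^{(N-2)/2}\zeta_n(x+r\,\cdot)$ also satisfies (\ref{kato}), so we may take
$r=1$. For small $\e_0$, one step of the Brezis--Kato iteration bounds $\zeta_n$ in
$L^t(B(x,3/2))$ for some $t>2^*$. The potential $C(1+\zeta_n^{2^*-2})$ is then bounded in
$L^{t'}(B(x,3/2))$ for some $t'>N/2$, and Moser's local bound for subsolutions gives the
first inequality. The second follows from H\"older's inequality.
\end{proof}

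\begin{lemma}\label{lempoh}
Let $Z$ be a smooth vector field on $\R^N$ and
$T_nw:=(Z\cdot\nabla)w+\frac{\dv Z}{2q_n}w$. Then
\begin{equation}\label{poh1}
\int_\om\nabla G_n(z_n)\cdot T_nz_n=0 .
\end{equation}
Moreover, for $w\in H\cap W^{2,2}(\om)\cap C^1(\overline\om)$,
\begin{equation}\label{poh2}
\int_\om Lw\cdot T_nw=\int_\om P_n(w)-\frac12\int_{\partial\om}|\nabla w|^2\,Z\cdot\nu,
\end{equation}
where
\[
P_n(w):=\sum_i\Big[DZ\,\nabla w_i\cdot\nabla w_i-\kappa_n\dv Z\,(|\nabla w_i|^2+\la_iw_i^2)
+\frac{w_i\nabla w_i\cdot\nabla\dv Z}{2q_n}\Big].
\]
On an open set where $DZ$ is the identity matrix, $P_n(w)\ge c|w|^2$.
\end{lemma}

\begin{proof}
By Euler's identity, the integrand in (\ref{poh1}) equals $\dv(G_n(z_n)Z)$, and
$G_n(z_n)=0$ on $\partial\om$. Formula (\ref{poh2}) follows by integration by parts, using
$\nabla w_i=(\partial_\nu w_i)\nu$ on $\partial\om$. Where $DZ$ is the identity,
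\[
P_n(w)=(1-N\kappa_n)|\nabla w|^2+N\kappa_n\sum_i|\la_i|w_i^2 .\qedhere
\]
\end{proof}

Along a subsequence, $\zeta_n^{2^*}dx$ converges weakly to a finite measure. Let
$\mathcal C\subset\overline\om$ be the finite set of its atoms of mass at least $\e_0$. By
Lemma \ref{lemreg}, for each compact $D\subset\overline\om\setminus\mathcal C$ and large
$n$,
\begin{equation}\label{away}
\sup_D|z_n|\le C_D|z_n|_1 .
\end{equation}

\begin{proof}[\bf Proof of (1) in Theorem \ref{th4}]
Let $z=0$, so that $0<\tau_n:=|z_n|_s\to0$. Write $z_n=e_n+w_n$, where $e_n$ is the
$L^2$-projection of $z_n$ onto $K$, and put $f_n:=\nabla G_n(z_n)$. Then
\begin{equation}\label{basic}
Lw_n=f_n,\qquad\|e_n\|_{C^1(\overline\om)}\le C\tau_n,\qquad|f_n|_1\le C\tau_n^{2q_n-1}.
\end{equation}

{\bf Step 1.} We show that, for each compact $D\subset\overline\om\setminus\mathcal C$,
\begin{equation}\label{waway}
\sup_D(|w_n|+|\nabla w_n|)\le C_D\tau_n^{2q_n-1}.
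\end{equation}
Given $g\in L^\infty(\om)^d$, let $g_0$ be its projection onto $K$, and solve
$L\phi=g-g_0$ with $\phi\in H$ orthogonal to $K$. Then $|\phi|_\infty\le C|g|_\infty$ and
$\int w_n\cdot g=\int w_n\cdot L\phi=\int f_n\cdot\phi$. Hence
$|w_n|_1\le C|f_n|_1\le C\tau_n^{2q_n-1}$. By (\ref{away}), we also have
$|f_n|\le C\tau_n^{2q_n-1}$ on a neighborhood of $D$ in $\overline\om$. The local interior
and boundary estimates for $Lw_n=f_n$ now give (\ref{waway}).

{\bf Step 2.} We show that $|w_n|_2\le C\tau_n^{q_n}$.

Choose $Z$ such that $Z(x)=x-a$ near each $a\in\mathcal C\cap\om$, and
$Z(x)=x-a-\nu(a)$ near each $a\in\mathcal C\cap\partial\om$. There is an open neighborhood
$O$ of $\mathcal C$ such that $DZ$ is the identity on $O$ and $Z\cdot\nu\le0$ on
$O\cap\partial\om$. By (\ref{poh1}) and (\ref{basic}),
\[
\int_\om Lw_n\cdot T_nw_n=-\int_\om f_n\cdot T_ne_n\le C\tau_n^{2q_n}.
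\]
On the other hand, (\ref{poh2}) and (\ref{waway}) with $D=\overline\om\setminus O$ give
\[
\int_\om Lw_n\cdot T_nw_n\ge c\int_{\om\cap O}|w_n|^2-C\tau_n^{4q_n-2}
\ge c|w_n|_2^2-C\tau_n^{4q_n-2}.
\]
Since $4q_n-2\ge2q_n$, the claim follows.

{\bf Step 3.} If $N\ge6$, then $s\le2$, so $|w_n|_s\le C\tau_n^{q_n}=o(\tau_n)$. If $N=5$,
then $s=7/3$ and $w_n$ is bounded in $L^{10/3}$. By interpolation,
\[
|w_n|_{7/3}\le|w_n|_2^{9/14}|w_n|_{10/3}^{5/14}\le C\tau_n^{9q_n/14}=o(\tau_n),
\]
because $9q_n/14\to15/14$. As $e_n/\tau_n$ is bounded in the finite dimensional space $K$,
a subsequence of $z_n/\tau_n$ converges in $L^s$ to some $e\in K$ with $|e|_s=1$. For
$e'\in K$ we have $\int f_n\cdot e'=0$, so $\int\nabla G_n(z_n/\tau_n)\cdot e'=0$ by
homogeneity. By (\ref{conv}), $e\in\mathcal D$.
\end{proof}

\begin{proof}[\bf Proof of (2) in Theorem \ref{th4}]
Now $s<2$. By elliptic estimates, it suffices to bound $\zeta_n$ in $L^\infty$. Let $x_n$
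be a maximum point of $\zeta_n$, and let $m_n(r)$ be the mean value of $\zeta_n$ on
$B(x_n,r)$. Fix an integer $J$ with $\int\zeta_n^{2^*}\le J\e_0$ for all $n$, and put
$\Lambda:=8^J$.

{\bf Step 1.} We show that there is $r_1>0$, independent of $n$, such that
\begin{equation}\label{L2}
\int_{B(x_n,r)}\zeta_n^2\le Cr^{N-2}m_n(\Lambda r)^2,\qquad0<r\le r_1 .
\end{equation}
For some $\rho\in\{r,8r,\dots,8^{J-1}r\}$, the integral of $\zeta_n^{2^*}$ over
$\{\rho<|x-x_n|<8\rho\}$ is at most $\e_0$. By Lemma \ref{lemreg}, on
$\om\cap\{2\rho\le|x-x_n|\le7\rho\}$ we have $\zeta_n\le Cm_n(\Lambda r)$ and
$\zeta_n^{2^*-2}\le C\rho^{-2}$, and hence $|\Delta z_n|\le C\rho^{-2}m_n(\Lambda r)$. The
interior and boundary gradient estimates at scale $\rho$ give
\begin{equation}\label{ann}
|z_n|+\rho|\nabla z_n|\le Cm_n(\Lambda r)\quad\text{on }\om\cap\{3\rho\le|x-x_n|\le6\rho\}.
\end{equation}
If $B(x_n,6\rho)$ does not meet $\partial\om$, let $y:=x_n$. Otherwise pick
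$a\in B(x_n,6\rho)\cap\partial\om$ and let $y:=a+24\rho\,\nu(a)$. If $r_1$ is small, then
for $x\in B(x_n,6\rho)\cap\partial\om$,
\[
(x-y)\cdot\nu(x)\le12\rho-24\rho\,\nu(a)\cdot\nu(x)\le0 .
\]
Take $Z(x)=\eta(x)(x-y)$, where $\eta\ge0$ is a standard cutoff function supported in
$B(x_n,6\rho)$ and equal to $1$ on $B(x_n,3\rho)$. Then $|DZ|+\rho|D^2Z|\le C$. Lemma
\ref{lempoh} with $w=z_n$ gives $\int_\om P_n(z_n)\le0$. Since $P_n(z_n)\ge c|z_n|^2$ on
$\om\cap B(x_n,3\rho)$, (\ref{L2}) follows from (\ref{ann}).

{\bf Step 2.} By (\ref{L2}) and H\"older's inequality, the mean value of $\zeta_n^s$ on
$B(x_n,r)$ is at most $Cr^{-s}m_n(\Lambda r)^s$. Testing (\ref{kato}) with
$\chi:=(r^2-|x-x_n|^2)^+$, we obtain for $r\le r_1$
\[
-m_n'(r)=\frac1{2r|B(x_n,r)|}\int\nabla\zeta_n\cdot\nabla\chi
\le C_1\big(r+r^{1-s}m_n(\Lambda r)^s\big).
\]
Let $M:=1+\sum_i|u_i|_\infty$, where $z=(u_1,\dots,u_d)$. Since $s<2$, we can fix
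$r_0\in(0,r_1]$ with $C_1\int_0^{r_0}(r+r^{1-s}(M+1)^s)\,dr<1$. As $z_n\to z$ in $L^1$, we
have $m_n\le M$ on $[r_0,\infty)$ for large $n$.

Suppose that $m_n$ takes the value $M+1$, and let $r_*<r_0$ be the largest radius where it
does. Integration over $[r_*,r_0]$ gives $m_n(r_*)<M+1$, a contradiction. Therefore
$\zeta_n(x_n)=\lim_{r\to0}m_n(r)\le M+1$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

We keep $d$ arbitrary up to and including Proposition \ref{prop}. Let $X_i$ be the span of
the Dirichlet eigenfunctions with eigenvalues at most $-\la_i$, and let $Y_i$ be its
orthogonal complement in $H_0^1(\om)$. Then $Q_i\le0$ on $X_i$ and
$Q_i\ge c\|\cdot\|^2$ on $Y_i$.

Two observations will be used repeatedly. First, if $E_{q_n}'(z_n)=0$, $q_n\to p$ and
$z_n\wto z$, then $E'(z)=0$ and
\begin{equation}\label{split}
E_{q_n}(z_n)=\Big(\frac12-\frac1{2q_n}\Big)Q(z_n)=E(z)+\frac1N\|z_n-z\|^2+o(1).
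\end{equation}
Second, let $V\subset H$ be a finite dimensional subspace with $\int F>0$ on
$V\setminus\{0\}$. As $q\uparrow p$, $\int F_q\to\int F$ uniformly on bounded subsets of
$V$. Hence $\int F_q>0$ on $V\setminus\{0\}$ for $q$ near $p$, and
\begin{equation}\label{maxV}
\max_VE_q\to\max_VE .
\end{equation}

To bound approximate solutions we use the condition
\begin{equation}\label{B}
\text{either $\nabla F(\xi)\ne0$ for all $\xi\ne0$,\quad or $d=2$ and
$\mathcal D=\emptyset$.}
\end{equation}
The first alternative says that no principal submatrix of $(\bb_{ij})$ has a null vector
with positive entries. So it holds for $F$ if and only if it holds for every $F_q$. For
$d=2$ it fails only when $\bb=-\sqrt{\mu_1\mu_2}$.

\begin{lemma}\label{lembd}
Assume (\ref{B}). Let $q_n\to q$ in $(1,p]$, $E_{q_n}(z_n)\le C$, $E_{q_n}'(z_n)\to0$ and
$E_{q_n}'(z_n)z_n\to0$. Then $z_n$ is bounded in $H$.
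\end{lemma}

\begin{proof}
Subtracting multiples of $E_{q_n}'(z_n)z_n$ from $E_{q_n}(z_n)$ gives $Q(z_n)\le C$ and
$\int F_{q_n}(z_n)\le C$. Suppose that $t_n:=\|z_n\|\to\infty$ and $z_n/t_n\wto y$. Then
$1+\sum_i\la_i|y_i|_2^2\le0$, so $y\ne0$. Divide $E'_{q_n}(z_n)$ by $t_n^{2q_n-1}$ and
test with functions in $C_0^\infty$. As in (\ref{conv}), we obtain $\nabla F_q(y)=0$ a.e.
This contradicts the first alternative in (\ref{B}).

It remains to treat $d=2$, $\bb=-\sqrt{\mu_1\mu_2}$ and $\mathcal D=\emptyset$. Here
\[
2qF_q(\xi)=(\sqrt{\mu_1}|\xi_1|^q-\sqrt{\mu_2}|\xi_2|^q)^2,\qquad
|\nabla F_q(\xi)|\le CF_q(\xi)^{1/2}|\xi|^{q-1}.
\]
By the Cauchy--Schwarz inequality, $|\nabla F_{q_n}(z_n)|_1\le Ct_n^{q_n-1}=o(t_n)$, since
$p<2$. Hence $Ly=0$. Also $\sqrt{\mu_1}|y_1|^q=\sqrt{\mu_2}|y_2|^q$. For a suitable
constant $t>0$, the element $e=(y_1,ty_2)$ of $K\setminus\{0\}$ therefore satisfies
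$\nabla F(e)=0$. Thus $e\in\mathcal D$, a contradiction.
\end{proof}

\begin{lemma}\label{lemsmall}
Let $\bb_{jl}<0$ for $j\ne l$. Let $q_n\to q$ in $(1,p]$ and $z_n\wto z\ne0$ with
$E_q'(z)=0$. If $u_{i,n}\ne0$ and $\partial_iE_{q_n}(z_n)u_{i,n}\le0$ for all $n$, then
$\liminf\|u_{i,n}\|>0$.
\end{lemma}

\begin{proof}
Suppose that $t_n:=\|u_{i,n}\|\to0$ and $y_n:=u_{i,n}/t_n\wto y$. Dividing the assumed
inequality by $t_n^2$, we get
\[
1+\la_i|y_n|_2^2+t_n^{q_n-2}\sum_{j\ne i}|\bb_{ij}|\int_\om|u_{j,n}|^{q_n}|y_n|^{q_n}
\le Ct_n^{2q_n-2}\to0 .
\]
Hence $y\ne0$. Since $t_n^{q_n-2}\to\infty$, Fatou's lemma gives $u_jy=0$ a.e.\ for all
$j\ne i$. As $u_i=0$, the vector $z$ vanishes on a set of positive measure.

But $z$ is bounded, so $|\Delta z|\le C|z|$. At a density point $x\in\om$ of $\{z=0\}$,
the Sobolev and Caccioppoli inequalities give
$\int_{B(x,r)}|z|^2\le o(1)\int_{B(x,2r)}|z|^2$ as $r\to0$. So $z$ vanishes to infinite
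order at $x$ (this is the argument of \cite{FG}). The strong unique continuation theorem
\cite{Ar}, which holds for vector valued solutions of $|\Delta z|\le C|z|$, gives
$z\equiv0$, a contradiction.
\end{proof}

\begin{proposition}\label{prop}
Assume (\ref{B}) and $\bb_{ij}<0$ for $i\neq j$. There is $a>0$ with the following
property. Let $\frac{1+p}2\le q<p$, and let
\[
V=W\times\R\phi_2\times\dots\times\R\phi_d\subset H,\qquad
\dim W=\dim X_1+1,\quad 0\le\phi_i\not\equiv0,
\]
be a subspace such that $\int F_q>0$ on $V\setminus\{0\}$. Then $E_q$ has a nontrivial
critical point $z$ with
\[
u_2,\dots,u_d\ge0,\qquad a\le E_q(z)\le b:=\max_VE_q .
\]
If $X_1=\{0\}$ and $W=\R\phi_1$ with $\phi_1\ge0$, we can also have $u_1\ge0$.
\end{proposition}

\begin{proof}
Normalize $\|\phi_i\|=1$, and put $k:=\dim X_1$,
\[
\sigma z:=(-u_1,u_2,\dots,u_d),\qquad\bar z:=(u_1,u_2^+,\dots,u_d^+),
\]
\[
\tilde E(z):=\frac12\|z\|^2+\frac12\sum_i\la_i|\bar u_i|_2^2-\int_\om F_q(\bar z)
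=E_q(\bar z)+\frac12\|z-\bar z\|^2 .
\]
The functional $\tilde E$ is $\sigma$-invariant and of class $C^1$. It satisfies
\begin{equation}\label{bar}
\begin{gathered}
\tilde E'(z)=E_q'(\bar z)+\langle z-\bar z,\cdot\rangle,\qquad
\tilde E'(z)(z-\bar z)=\|z-\bar z\|^2,\\
\partial_i\tilde E(z)u_i=\partial_iE_q(\bar z)\bar u_i+\|u_i-\bar u_i\|^2 .
\end{gathered}
\end{equation}
The coupling terms contribute nonnegatively to $\tilde E$. So if $u_1\in Y_1$ and all
$\|u_i\|\le1$, then
\[
\tilde E(z)\ge c\|u_1\|^2-C\|u_1\|^{1+p}-C\sum_{i\ge2}\|u_i\|^2 .
\]
Hence there are $a>0$ and $r_1,\dots,r_d\in(0,1)$, independent of $q$, such that
\[
\tilde E\ge a\quad\text{on}\quad\Sigma:=\{z\in H:\ u_1\in Y_1,\ \|u_i\|=r_i\text{ for all }i\}.
\]
Fix $R>1$ such that $E_q(z)\le0$ for $z\in V$ with $\|z\|\ge R$. Define
\[
M:=\{(t_1\theta,t_2\phi_2,\dots,t_d\phi_d):\ \theta\in W,\ \|\theta\|=1,\ t\in[0,R]^d\}.
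\]
Note that $\tilde E=E_q$ on $M$. Let $M_0$ be the part of $M$ where
$t\in\partial[0,R]^d$, and let
\[
\Gamma:=\{h\in C(M,H):\ h\circ\sigma=\sigma\circ h,\ h=\mathrm{id}\text{ on }M_0\}.
\]

{\bf Step 1.} We show that $h(M)\cap\Sigma\ne\emptyset$ for every $h\in\Gamma$.

The argument is of Borsuk--Ulam type. Let $\Pi$ be the orthogonal projection onto
$X_1\cong\R^k$. Regard $h$ as a function of $(\theta,t)\in\mathbb S^k\times[0,R]^d$. We
need a zero of
\[
\Psi(\theta,t):=(\Pi h_1,\ \|h_1\|-r_1,\dots,\|h_d\|-r_d)\in\R^k\times\R^d .
\]
The first $k$ entries are odd in $\theta$ and the others are even. So $\Psi$ is a section
of a vector bundle of rank $k+d$ over the $(k+d)$-dimensional compact manifold
$\R P^k\times[0,R]^d$. Another section is
$\Psi_0(\theta,t):=(\theta_1,\dots,\theta_k,t-r)$, where $r=(r_1,\dots,r_d)$. On the
boundary, the last $d$ entries of both sections equal $t-r\ne0$, so the linear homotopy
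between them has no zero there. The section $\Psi_0$ has exactly one zero, which is
transversal. By homotopy invariance of the mod $2$ intersection number, $\Psi$ has a zero.

{\bf Step 2.} We construct approximate critical points. Define
\[
\Theta_n(z):=e^{n\tilde E(z)}\prod_{i=1}^d\|u_i\|^2,\qquad
c_n:=\inf_{h\in\Gamma}\max_M\Theta_n\circ h .
\]
By Step 1 and $\mathrm{id}\in\Gamma$,
\begin{equation}\label{cn}
e^{na}\prod_ir_i^2\le c_n\le e^{nb}R^{2d}.
\end{equation}
On $M_0$, either a component vanishes or $\tilde E\le0$. Thus
$\Theta_n\le R^{2d}<c_n$ on $M_0$ for large $n$.

For each such $n$, the $\sigma$-invariant $C^1$ functional $\Theta_n$ has a Cerami sequence
at level $c_n$. Otherwise $(1+\|z\|)\|\Theta_n'(z)\|$ is bounded away from zero near that
level. The flow of an equivariant pseudo-gradient field of norm at most $1+\|z\|$, cut off
away from that level, then produces $h\in\Gamma$ with $\max\Theta_n\circ h<c_n$
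(cf.\ \cite{BBF}).

We may therefore choose $z_n$ with
\[
c_n/2\le\Theta_n(z_n)\le2c_n,\qquad(1+\|z_n\|)\|\Theta_n'(z_n)\|\le\Theta_n(z_n).
\]
All $u_{i,n}$ are nonzero. Division by $n\Theta_n(z_n)$ gives
\begin{equation}\label{log}
\Big\|\tilde E'(z_n)+\frac2n\sum_i\frac{\langle u_{i,n},(\cdot)_i\rangle}{\|u_{i,n}\|^2}\Big\|
\le\frac1{n(1+\|z_n\|)} .
\end{equation}
Testing with $u_{i,n}$ in the $i$th component, we find
\begin{equation}\label{sign}
-\frac3n\le\partial_i\tilde E(z_n)u_{i,n}\le-\frac1n .
\end{equation}

{\bf Step 3.} We let $n\to\infty$. Since the couplings are negative,
$\partial_i\tilde E(z)u_i\ge-C(\|u_i\|^2+\|u_i\|^{2q})$. So (\ref{sign}) implies
$\|u_{i,n}\|^2\ge c/n$. Then (\ref{log}) gives $\tilde E'(z_n)\to0$, and (\ref{sign})
gives $\tilde E'(z_n)z_n\to0$. Moreover, by (\ref{cn}),
\begin{equation}\label{level}
\tilde E(z_n)=\frac{\ln c_n}n-\frac1n\sum_i\ln\|u_{i,n}\|^2+o(1)\le b+o(1).
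\end{equation}
It follows from (\ref{bar}) and (\ref{sign}) that
\[
z_n-\bar z_n\to0,\qquad E_q'(\bar z_n)\to0,\qquad E_q'(\bar z_n)\bar z_n\to0,\qquad
\partial_iE_q(\bar z_n)\bar u_{i,n}<0 .
\]
In particular $\bar u_{i,n}\ne0$. By Lemma \ref{lembd}, $\bar z_n$ is bounded. As $q<p$, a
subsequence converges strongly to a critical point $z$ of $E_q$ with $u_2,\dots,u_d\ge0$.
Since $z_n$ is bounded, (\ref{cn}) and (\ref{level}) give $a\le E_q(z)\le b$. Hence
$z\neq0$, and $z$ is nontrivial by Lemma \ref{lemsmall}.

For the last assertion, take $\bar z=(u_1^+,\dots,u_d^+)$, allow only $\theta=\phi_1$ in
$M$, and drop the symmetry requirement from $\Gamma$. The proof is then unchanged, with
$k=0$.
\end{proof}

In the rest of this section $d=2$. Put $J_i(u):=\frac12Q_i(u)-\frac{\mu_i}{2p}|u|_{2p}^{2p}$.
By \cite[Theorem 3.6]{SWW}, (\ref{BN}) has a nonzero solution $\omega_i$ which minimizes
$J_i$ among all nonzero solutions. It is bounded, and we take $\omega_i>0$ if
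$\la_i>-\la_1(\om)$. Set
\[
B_i:=J_i(\omega_i)=\frac{\mu_i}N|\omega_i|_{2p}^{2p},\qquad
A_i:=\frac1N\mu_i^{-\frac{N-2}2}S^{\frac N2},\qquad W_i:=X_i\oplus\R\omega_i .
\]
The sum is direct because $Q_i(\omega_i)>0$. We shall use the known inequality
(see \cite{SWW})
\begin{equation}\label{W}
J_i\le B_i\quad\text{on }W_i .
\end{equation}
To check it, let $w\in W_i$ and $w-t\omega_i\in X_i$. Then $Q_i(w-t\omega_i)\le0$. Writing
$Q_i(\cdot,\cdot)$ for the bilinear form, we get from (\ref{BN}) and H\"older's inequality
\[
Q_i(w)\le2tQ_i(\omega_i,w)-t^2Q_i(\omega_i)\le\frac{Q_i(\omega_i,w)^2}{Q_i(\omega_i)}
\le\mu_i|\omega_i|_{2p}^{2p-2}|w|_{2p}^2 .
\]
Inserting this in $J_i(w)$ and maximizing over the value of $|w|_{2p}$ gives (\ref{W}).

\begin{lemma}\label{lemD}
If $(e_1,e_2)\in\mathcal D$, then $e_1\ne0$, $e_2\ne0$ and
\begin{equation}\label{res}
\bb=-\sqrt{\mu_1\mu_2}\,\frac{|e_1|_{2p}^p|e_2|_{2p}^p}{\int_\om|e_1e_2|^p}
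\le-\sqrt{\mu_1\mu_2}.
\end{equation}
Consequently $\mathcal R=\emptyset$ if some $K_i=\{0\}$, or if
$\la_1=\la_2=-\la_1(\om)$. If $\dim K_1=\dim K_2=1$, then $\mathcal R$ has at most one
point.
\end{lemma}

\begin{proof}
Taking $e'=(e_1,0)$ and $e'=(0,e_2)$ gives
$\mu_1|e_1|_{2p}^{2p}=\mu_2|e_2|_{2p}^{2p}=-\bb\int|e_1e_2|^p$. This and the
Cauchy--Schwarz inequality prove the first statement. The quotient in (\ref{res}) depends
only on the lines $\R e_1$ and $\R e_2$, and it equals $1$ if they coincide. This proves
the rest.
\end{proof}

\begin{lemma}\label{lemup}
Let $\bb<0$, assume (\ref{B}), and let $\{i,j\}=\{1,2\}$. There are $q_n\uparrow p$ and
nontrivial critical points $z_n$ of $E_{q_n}$, weakly convergent in $H$, such that
\[
u_{j,n}\ge0,\qquad\limsup E_{q_n}(z_n)<B_i+A_j .
\]
If $\la_i>-\la_1(\om)$, we can also have $u_{i,n}\ge0$.
\end{lemma}

\begin{proof}
Let $(i,j)=(1,2)$; the other case is symmetric. Let $\phi_\e\ge0$ be the Aubin--Talenti
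function of scale $\e$ centered at a point of $\om$, multiplied by a fixed cutoff
function. The estimates of \cite{BN} (see also \cite[proof of Lemma 3.1]{CZ}) are
\begin{gather*}
\|\phi_\e\|^2=S^{N/2}+O(\e^{N-2}),\qquad|\phi_\e|_{2p}^{2p}=S^{N/2}+O(\e^N),\\
|\phi_\e|_2^2\ge c\e^2,\qquad\int_\om\phi_\e^p=O(\e^{N/2}|\ln\e|)=o(\e^2).
\end{gather*}
They give $\max_tJ_2(t\phi_\e)\le A_2-c\e^2$ for small $\e$.

Let $V:=W_1\times\R\phi_\e$. Since $|w|_\infty\le C\|w\|$ on $W_1$,
\[
\int_\om|w|^p|t\phi_\e|^p\le o(\e^2)\|w\|^p|t|^p,\qquad w\in W_1,\ t\in\R .
\]
Hence $\int F(w,t\phi_\e)\ge c(\|w\|+|t|)^{2p}$ uniformly for small $\e$. So
$E(w,t\phi_\e)\le0$ unless $\|w\|+|t|\le C$, and (\ref{W}) yields
\[
\max_VE\le B_1+A_2-c\e^2+o(\e^2)<B_1+A_2
\]
for a fixed small $\e$. Now apply Proposition \ref{prop}, (\ref{maxV}) and Lemma
\ref{lembd}.
\end{proof}

\begin{lemma}\label{lemlow}
Let $\bb<0$, $q_n\le p$ and $q_n\to p$. Let $z_n$ be nontrivial critical points of
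$E_{q_n}$ with $z_n\wto z$. If $u_i\ne0$ and $u_j=0$, then
$\liminf E_{q_n}(z_n)\ge B_i+A_j$.
\end{lemma}

\begin{proof}
Since $u_i$ solves (\ref{BN}), $E(z)\ge B_i$. Let $\ell$ be any limit point of
$\|u_{j,n}\|^2$. By Lemma \ref{lemsmall}, $\ell>0$. The $j$th equation and $\bb<0$ give
\[
\|u_{j,n}\|^2+o(1)\le\mu_j|u_{j,n}|_{2q_n}^{2q_n}
\le\mu_j|\om|^{1-q_n/p}S^{-q_n}\|u_{j,n}\|^{2q_n}.
\]
Thus $\ell\le\mu_jS^{-p}\ell^p$, that is, $\ell\ge NA_j$. Now use (\ref{split}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1} for the case $\bb<0$]
By Lemma \ref{lemD}, there are three cases.

{\bf Case 1.} $\mathcal D=\emptyset$.

Then (\ref{B}) holds. Put $c^*:=\min\{B_1+A_2,B_2+A_1\}$. Consider any nontrivial critical
points $z_n$ of $E_{q_n}$ with $q_n\le p$, $q_n\to p$ and $\limsup E_{q_n}(z_n)<c^*$. By
Lemma \ref{lembd}, a subsequence converges weakly to a solution $z$. It is nonzero by
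Theorem \ref{th4}-(1), and it is not semi-trivial by Lemma \ref{lemlow}. So $z$ is
nontrivial, and $E(z)\le\limsup E_{q_n}(z_n)$ by (\ref{split}).

Applied to the sequence of Lemma \ref{lemup}, this gives a nontrivial solution with
$E<c^*$. Applied with $q_n=p$ to a minimizing sequence of nontrivial solutions, it then
gives a least energy solution.

{\bf Case 2.} $\mathcal D\ne\emptyset$ and $\bb=-\sqrt{\mu_1\mu_2}$.

Here $F\ge0$. For $e\in\mathcal D$ we have $2p\int F(e)=\int\nabla F(e)\cdot e=0$. So
$F(e)\equiv0$, and hence $\nabla F(e)\equiv0$. By Lemma \ref{lemD}, $e$ is a nontrivial
solution, with $E(e)=0$. Every solution satisfies $E(z)=(p-1)\int F(z)\ge0$, so $e$ is a
least energy solution.

{\bf Case 3.} $\bb\in\mathcal R$.

The first alternative in (\ref{B}) holds. By Lemma \ref{lemD}, we may assume that
$\la_2<-\la_1(\om)$. Let $z_n\wto z=(u_1,u_2)$ be the sequence of Lemma \ref{lemup} with
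$(i,j)=(1,2)$, so that $u_{2,n}\ge0$.

If $z=0$, then Theorem \ref{th4}-(1) and Lemma \ref{lemD} give a nonzero $e_2\ge0$ in
$K_2$. This is impossible, because $e_2$ is orthogonal to $\varphi_1$. Lemma \ref{lemlow}
excludes $u_1\ne0=u_2$. If $u_1=0\ne u_2$, then $u_2\ge0$ solves (\ref{BN}) with $i=2$, and
\begin{equation}\label{phi}
0\ge(\la_1(\om)+\la_2)\int_\om u_2\varphi_1=\mu_2\int_\om u_2^{2p-1}\varphi_1>0,
\end{equation}
which is absurd. Therefore $z$ is a nontrivial solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th1} for the case $\bb>0$]
Now $\mathcal D=\emptyset$ and (\ref{B}) holds. We may assume that $B_1\le B_2$. Fix an
eigenfunction $\phi\in Y_2$ with $\|\phi\|=1$. For $0<\delta\le1$ let
\[
V:=(X_1\times X_2)\oplus\R(\omega_1,\delta\phi).
\]

{\bf Step 1.} We show that $\max_VE<B_1$ for small $\delta$.

Nonzero elements of $X_2\oplus\R\phi$ are real analytic in $\om$, hence nonzero a.e. By
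compactness of finite dimensional spheres (as in \cite[Section 4]{CS2}),
\[
\int_\om|w|^p|y|^p\ge c\|w\|^p\|y\|^p,\qquad w\in W_1,\ y\in X_2\oplus\R\phi .
\]
Let $(w,y)=(x_1+t\omega_1,x_2+t\delta\phi)\in V$, where $x_i\in X_i$. Then
$|t|\le C\|w\|$, $Q_2(y)\le|t\delta|^2$ and $\|y\|\ge|t\delta|$. Hence, with constants
independent of $\delta$,
\begin{equation}\label{coop}
E(w,y)\le J_1(w)+|t\delta|^2-c\|w\|^p|t\delta|^p .
\end{equation}
The right side is at most $C\|w\|^2-c\|w\|^{2p}$. So there are $0<r<R$, independent of
$\delta$, such that $E(w,y)\le B_1/2$ unless $r\le\|w\|\le R$. In that range
$|t\delta|\le CR\delta$. Since $p<2$, the last two terms in (\ref{coop}) then have a
negative sum if $t\ne0$ and $\delta$ is small, and (\ref{W}) gives $E(w,y)<B_1$. If $t=0$,
then $E(w,y)\le0$. As $E$ attains its maximum on $V$, the claim follows.

{\bf Step 2.} Fix such a $\delta$. For $1<q<p$, the functional $E_q$ satisfies the
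Palais--Smale condition (see \cite[Lemma 3.2]{CS2}). It is nonpositive on $X_1\times X_2$,
has a positive infimum on a small sphere of $Y_1\times Y_2$, and tends to $-\infty$ at
infinity in $V$. By the linking theorem \cite[Theorem 5.3]{R}, it has a critical value in
$(0,\max_VE_q]$.

Let $q\uparrow p$. By (\ref{maxV}), Lemma \ref{lembd}, Theorem \ref{th4}-(1) and
(\ref{split}), we obtain a nonzero solution of (\ref{sys}) with $E<B_1$. The last three of
these facts, applied to a minimizing sequence, show that $E$ attains its infimum over all
nonzero solutions. Semi-trivial solutions have energy at least $B_1$. So the minimizer is
nontrivial, and it is a least energy solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th2}]
(1) Number the equations so that $\la_1>-\la_1(\om)$ and, if also $\la_2>-\la_1(\om)$, so
that $B_1+A_2\le B_2+A_1$. Then $K_1=\{0\}$, and so $\mathcal D=\emptyset$.

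Let $z_n$ be nonnegative nontrivial critical points of $E_{q_n}$ with $q_n\le p$,
$q_n\to p$ and $\limsup E_{q_n}(z_n)<B_1+A_2$. By Lemma \ref{lembd} and Theorem
\ref{th4}-(1), a subsequence converges weakly to a nonnegative solution $z\ne0$. Lemma
\ref{lemlow} excludes $u_2=0$. The case $u_1=0$ is excluded by Lemma \ref{lemlow} if
$\la_2>-\la_1(\om)$, and by (\ref{phi}) otherwise. So $z$ is nontrivial. As in Case 1
above, we apply this first to the sequence of Lemma \ref{lemup}, and then to a minimizing
sequence of nonnegative nontrivial solutions.

(2) Let $(u,v)$ be a nonnegative solution. Put $U:=\mu_1^{1/(2p)}u$,
$V:=\mu_2^{1/(2p)}v$ and $\gamma:=|\bb|/\sqrt{\mu_1\mu_2}<1$. Testing the two equations
with $\varphi_1$ gives
\[
\int_\om\varphi_1U^{p-1}(U^p-\gamma V^p)\le0,\qquad
\int_\om\varphi_1V^{p-1}(V^p-\gamma U^p)\le0 .
\]
Add these and use $U^{p-1}V^p+V^{p-1}U^p\le U^{2p-1}+V^{2p-1}$. We get
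$(1-\gamma)\int\varphi_1(U^{2p-1}+V^{2p-1})\le0$, so $u=v=0$.
\end{proof}

\section{Proof of Theorem \ref{th3}}

For part (1) we use the following Morse index bound (\cite{LS}; see also
\cite[Chapter 10]{G}). Let $I$ be a $C^2$ functional on a Hilbert space which satisfies
the Palais--Smale condition and has Fredholm Hessians at its critical points. Let
$c=\inf_h\max I\circ h$, where $h$ runs over the continuous maps of a closed
$k$-dimensional cell with prescribed boundary values. If $c$ exceeds the maximum of $I$ on
these boundary values, then $I$ has a critical point at level $c$ with Morse index at most
$k$.

\begin{proof}[\bf Proof of (1) in Theorem \ref{th3}]
Take $1<q_n<p$ with $q_n\to p$, and define
\[
g_{j,n}(\xi):=\Big(\xi_j^2+\frac{|\xi|^2}n\Big)^{q_n/2},\qquad
G_n:=\frac1{2q_n}\sum_{j,l}\bb_{jl}\,g_{j,n}g_{l,n}.
\]
The functions $G_n$ approximate $F$, belong to $C^2(\R^d)$, and satisfy
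$G_n(\xi)\ge c|\xi|^{2q_n}$. The functional $I_n:=\frac12Q-\int G_n$ is subcritical. So it
is $C^2$, satisfies the Palais--Smale condition, and its Hessians are compact
perturbations of the identity.

Let $X:=X_1\times\dots\times X_d$, and fix a subspace $V\supset X$ of dimension
$k:=\dim X+1$. As in Section 3, $I_n$ has the linking geometry, with a half ball of $V$ as
the cell. Hence there are critical points $z_n$ of Morse index at most $k$ with
$0<I_n(z_n)\le\max_VI_n\le C$. The identities
\[
I_n(z_n)=(q_n-1)\int_\om G_n(z_n)=\Big(\frac12-\frac1{2q_n}\Big)Q(z_n)
\]
bound $|z_n|_2$ and then $\|z_n\|$. Since $F>0$ away from the origin,
$\mathcal D=\emptyset$. By Theorem \ref{th4}-(1), a subsequence of $z_n$ converges weakly
to a solution $z\ne0$.

Suppose that $u_i=0$ for some $i$, and choose $j$ with $u_j\ne0$. By (\ref{away}) and
elliptic estimates, there is a ball $D\subset\om$ on which $z_n\to z$ uniformly and
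$|u_j|\ge c$. Each $g_{l,n}$ is convex, and $\partial_ig_{l,n}(\xi)$ has the sign of
$\xi_i$. So all terms in the expansion of $\partial_i^2G_n$ are nonnegative, and
\[
\partial_i^2G_n(\xi)\ge\frac{\bb_{ij}}{q_n}\,g_{j,n}\,\partial_i^2g_{i,n}
\ge(q_n-1)\bb_{ij}|\xi_j|^{q_n}\Big(\xi_i^2+\frac{|\xi|^2}n\Big)^{\frac{q_n}2-1}.
\]
As $p<2$, it follows that $\partial_i^2G_n(z_n)\to+\infty$ uniformly on $D$. Fix a
$(k+1)$-dimensional subspace of $C_0^\infty(D)$, placed in the $i$th component. For large
$n$, the Hessian $I_n''(z_n)$ is negative definite on it. This contradicts the index
bound, so $z$ is nontrivial.
\end{proof}

\begin{proof}[\bf Proof of (2) in Theorem \ref{th3}]
The assumption on $(\bb_{ij})$ is the first alternative in (\ref{B}). Number the equations
so that $\la_1=\max_i\la_i$, and choose disjoint balls $D_1,\dots,D_d\subset\om$. In
Proposition \ref{prop}, take $W\subset C_0^\infty(D_1)$ and $\phi_i\in C_0^\infty(D_i)$.
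If $X_1=\{0\}$, let $W$ be spanned by a nonnegative function. The coupling terms vanish on
$V$, so $\int F_q>0$ on $V\setminus\{0\}$ for all $q$.

We obtain $q_n\uparrow p$ and nontrivial critical points $z_n$ of $E_{q_n}$ with
$a\le E_{q_n}(z_n)\le C$. They are nonnegative if $\la_1>-\la_1(\om)$. By Lemma
\ref{lembd} and Theorem \ref{th4}-(2), a subsequence converges strongly to a solution $z$
with $E(z)\ge a$. So $z\ne0$, and $z$ is nontrivial by Lemma \ref{lemsmall}.

Finally, suppose that at most one $-\la_i$ is an eigenvalue. Then $\int F>0$ on
$K\setminus\{0\}$, so $\mathcal D=\emptyset$. By Lemma \ref{lembd} and Theorem \ref{th4},
a minimizing sequence of nontrivial solutions has a subsequence converging strongly to a
nonzero solution. By Lemma \ref{lemsmall} the limit is nontrivial, so it is a least energy
solution.
\end{proof}

\end{document}
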